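\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Bruhat orders of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bruhat order on an irreducible Coxeter group of finite rank has finite order dimension precisely when the group is finite or affine, and that the dimension in type $\wt A_{n-1}$ equals $n\lfloor n^2/4\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}
A basic question about an infinite poset is whether finitely many monotone statistics suffice to describe it. Its {\em dimension} is the least $d$ for which it is isomorphic to an induced subposet of a product of $d$ chains, or $\infty$ if there is no such $d$. Write $\dim W$ for the dimension of the Bruhat order on a Coxeter group $W$. Reading \cite{reading} showed that the symmetric group on $n$ letters has dimension $\lfloor n^2/4\rfloor$. Infinite groups were taken up by Reading and Waugh \cite{RW}. They found a large class of groups of infinite dimension, and proved that
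\begin{equation}\label{eq:RW}
n(n-1)\leq \dim \wt A_{n-1}\leq n\lfloor n^2/4\rfloor.
\end{equation}
In related work, Stembridge \cite{stembridge} classified the double quotients of affine Weyl groups whose order is described by root coordinates. This leaves two problems, which to our knowledge have remained open: to decide which groups have finite dimension, and to close the gap in \eqref{eq:RW}. We solve both.

\begin{theorem}\label{th:main}
An irreducible Coxeter group of finite rank has a Bruhat order of finite dimension if and only if it is finite or affine. In all other cases, every finite Boolean lattice occurs as a Bruhat interval in the group.
\end{theorem}

\begin{theorem}\label{th:classical}
For $n\geq 2$, we have $\dim\wt A_{n-1}=n\lfloor n^2/4\rfloor$. If $W$ has type $\wt B_n$, $\wt C_n$ or $\wt D_n$ with $n\geq 4$, then
\[
n\lfloor n^2/4\rfloor\leq \dim W\leq 16n(n+1)^2.
\]
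\end{theorem}

The method comes from Hultman's theorem \cite{hultman} that an infinite irreducible group has an infinite antichain in the {\em weak} order exactly when it is not affine. He maps the weak order on an affine group into a finite product of simple posets by means of alcove coordinates. In the compact hyperbolic groups he builds long reduced words by concatenating blocks, using in the hardest case a repeated state of the Brink--Howlett automaton. We adapt both constructions to the Bruhat order.

Section \ref{se:prel} collects the tools. Coordinates for affine groups are constructed in Section \ref{se:affine} and Boolean intervals in Section \ref{se:nonaffine}; together they give Theorem \ref{th:main}. The classical types are treated in Section \ref{se:classical}. Outside type $\wt A$, we do not determine the exact dimension of the affine groups.

\begin{remark}
{\em The Bruhat order on a reducible group is the product of the orders on its components. So, for any Coxeter group of finite rank, the Bruhat order has finite dimension if and only if all antichains in the weak order are finite. Barkley and Gaetz \cite{BG} recently showed that the same groups are those with finitely many types of Bruhat intervals of each length. In the non-affine case they exhibit large crowns, but crowns have bounded dimension. Large Boolean intervals in symmetric groups of growing rank were found in \cite{ELPSW}; in Theorem \ref{th:main} the group is fixed.}
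\end{remark}

\section{Preliminaries}\label{se:prel}
Our general references are \cite{BB} and \cite{humphreys}. Let $(W,S)$ be a Coxeter system with $S$ finite, length function $\ell$ and Bruhat order $\leq$. A product of group elements is {\em reduced} if its length is the sum of the lengths of the factors. Besides the subword property, we use the following facts from \cite[Chapter 2]{BB}.
\begin{itemize}
\item[(B1)] For $s\in S$, the map $w\mapsto\min(w,sw)$ preserves order.
\item[(B2)] Two comparable minimal coset representatives for a parabolic subgroup are joined by a chain of covers in $W$ that consists of such representatives.
\item[(B3)] If $s\neq s'$ are right descents of $u$ and $us,us'\leq w$, then $u\leq w$.
\item[(B4)] Intervals of length two have four elements. Any two maximal chains in an interval are connected by a sequence of maximal chains in which one element is changed at a time.
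\end{itemize}
Here, (B3) follows from Deodhar's criterion \cite[Theorem 2.6.1]{BB}, since every maximal standard parabolic subgroup contains $s$ or $s'$. The last part of (B4) follows from shellability \cite{BW}.

Lower bounds on dimension will come from {\em standard examples}. These are families $(a_p,b_p)$ in a poset such that $a_p\leq b_q$ if and only if $p\neq q$. In a product of chains, each $p$ needs a coordinate in which $a_p$ exceeds $b_p$, and no coordinate can serve two indices. Hence the dimension is at least the number of indices. In particular, large Boolean lattices have large dimension.

The next lemma recognises intervals. Compare Dyer's reduction of intervals to reflection subgroups \cite{dyer}.

\begin{lemma}\label{le:interval}
Let $I$ be a finite Boolean lattice or a Bruhat interval in some Coxeter group, and let $\varphi:I\to W$ send covers to covers. Assume either that $\varphi$ is injective, or that $I$ is Boolean and $\varphi$ is injective on each interval of length two. Then $\varphi$ is an isomorphism onto an interval of $W$.
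\end{lemma}
\begin{proof}
Let $x\leq y$ in $I$. The image of a maximal chain of $[x,y]$ is a maximal chain of $[\varphi(x),\varphi(y)]$. By (B4), an interior element of the image can be changed in exactly one way, and this change is induced by the corresponding change in $I$. Again by (B4), every maximal chain of $[\varphi(x),\varphi(y)]$ is therefore such an image.

If $I$ is Boolean, it follows that the atoms of $[\varphi(\emptyset),\varphi(A)]$ are the $\varphi(\{i\})$ with $i\in A$. As all the $\varphi(\{i\})$ are distinct, $\varphi$ is injective in this case too. Now take $[x,y]=I$. Every element and every cover in $[\varphi(x),\varphi(y)]$ lies on a maximal chain, and so comes from $I$.
\end{proof}

\subsection{Inversions and small roots}
Let $\Phi$ be the root system of the geometric representation, with simple roots $\alpha_s$ and form $(\alpha_s\mid\alpha_{s'})=-\cos(\pi/m(s,s'))$. The reflection in $\beta\in\Phi^+$ is $t_\beta$. The {\em inversion set} of $w$ is
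\[
N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\notin\Phi^+\}.
\]
Recall that $\ell(u^{-1}w)=|N(u)\mathbin{\triangle}N(w)|$, that $w<t_\beta w$ if and only if $\beta\notin N(w)$, and that $N(ws)=N(w)\cup\{w\alpha_s\}$ when $w<ws$. The weak order is the inclusion order on inversion sets.

A positive root $\beta$ {\em dominates} a positive root $\gamma$ if every inversion set containing $\beta$ contains $\gamma$. It is {\em small} if it dominates only itself. The following is due to Brink and Howlett \cite{BH}; see also \cite[Sections 4.5--4.7]{BB}.

\begin{theorem}\label{th:BH}
There are finitely many small roots. For $\beta,\gamma\in\Phi^+$, we have $(\beta\mid\gamma)\geq1$ if and only if one of them dominates the other. Only finitely many numbers in the interval $(-1,1)$ are of the form $(\beta\mid\gamma)$.
\end{theorem}

If $(\beta\mid\gamma)\leq-1$, then infinitely many roots are nonnegative combinations of $\beta$ and $\gamma$, so no inversion set contains both. Finally, we need a theorem of Speyer \cite{speyer}.

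\begin{theorem}\label{th:speyer}
If $W$ is infinite and irreducible and $s_1,\dots,s_r$ is a list of the elements of $S$, then the word $(s_1\cdots s_r)^k$ is reduced for all $k\in\N$.
\end{theorem}

\section{Affine groups}\label{se:affine}
Let $\Phi_0$ be an irreducible crystallographic root system of rank $n$ in a Euclidean space $E$, which we identify with its dual. Denote its Weyl group by $W_0$, its fundamental weights by $\varpi_1,\dots,\varpi_n$ and their sum by $\rho$. In this section, $W$ is the group generated by the reflections in the hyperplanes $H_{\alpha,m}=\{\alpha=m\}$, where $\alpha\in\Phi_0^+$ and $m\in\Z$. We write $S=\{s_0,\dots,s_n\}$. A {\em translation} always means a translation by an element of the coroot lattice.

Fix a point $o$ in the open fundamental alcove. Then $\ell(w)$ counts the hyperplanes between $o$ and $wo$. We let $W$ act from the right on affine functions on $E$ by $xw=x\circ w$, and put
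\[
X_k=\varpi_kW=\{\mu+m\mid \mu\in W_0\varpi_k,\ m\in\Z\}.
\]

\begin{definition}
Let $t$ range over the reflections in $W$. The order on $X_k$ is generated by the relations $x<xt$ for $x(o)<x(to)$. The {\em generic order} on $W$ is generated by the relations $a\prec at$ for $\rho(ao)<\rho(ato)$.
\end{definition}

Up to conventions, these orders are due to Littelmann \cite{littelmann} and Lusztig \cite{lusztig}, respectively. The elements $x$ and $xt$ are equal or comparable. Moreover, $a\prec at$ if $ato-ao$ is a positive multiple of a positive root, and $at\prec a$ otherwise. Thus $a\preceq b$ implies $\varpi_ka\leq\varpi_kb$. Adding an integer is an automorphism of $X_k$, and left multiplication by a translation is an automorphism of the generic order.

The first lemma is standard; for (a), see \cite[Claim 4.14]{soergel}.

\begin{lemma}\label{le:basic}
Let $a,b\in W$ and $s\in S$.
\begin{itemize}
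\item[{\rm (a)}] For all translations $\tau$ far enough inside the dominant cone, $a\preceq b$ is equivalent to $\tau a\leq\tau b$.
\item[{\rm (b)}] The maps $x\mapsto\max(x,xs)$ and $x\mapsto\min(x,xs)$ preserve the order on $X_k$. The same holds for the generic order.
\item[{\rm (c)}] If $\tau$ is the translation by a sum of positive coroots, then $a\preceq\tau a$.
\item[{\rm (d)}] For $x,y\in X_k$, we have $x<x+1$, and $x\leq y+m$ for all large $m$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A hyperplane $H_{\alpha,m}$ which meets the open dominant cone has $m>\alpha(o)$. So if $ao$ and $ato$ are dominant, then $a\prec at$ is equivalent to $a<at$. Any finite chain in the generic order can be translated into this cone. For the converse, apply (B2) to the elements $a$ with $ao$ dominant, which are the minimal representatives of $W_0\backslash W$.

(b) Consider a generating relation $x<xt$. If $t=s$, both sides have the same image. Otherwise $o$ and $so$ lie on the same side of the mirror of $t$. The affine function $xt-x$ vanishes on this mirror and is positive at $o$, hence also at $so$. Thus $xs<xts$, and the assertion follows. For the generic order, apply the same argument to the function $\rho a$.

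(c) Let $\alpha\in\Phi_0^+$ and $m=\lceil\alpha(ao)\rceil$. Reflecting $ao$ in $H_{\alpha,m}$ and then in $H_{\alpha,m+1}$ gives two upward steps, whose composition is the translation by $\alpha^\vee$.

(d) The first assertion follows from (c), applied to the $k$th simple coroot. For the second, it is now enough to find a translation $\tau$ with $a\preceq\tau b$. By transitivity we may assume $b=as$. Reflect $ao$ upwards in a hyperplane parallel to the mirror of $asa^{-1}$. The resulting element is above $a$ and has the form $\tau as$.
\end{proof}

In different language, the next lemma is Ishii's analogue of Deodhar's criterion \cite[Theorem 3.1]{ishii}. We give a direct proof in the present setting.

\begin{lemma}\label{le:deodhar}
If $\varpi_ka\leq\varpi_kb$ for all $k$, then $a\preceq b$.
\end{lemma}
\begin{proof}
Let $L(a)=\sum_{\alpha\in\Phi_0^+}\lfloor\alpha(ao)\rfloor$ be the sum of the alcove coordinates of $a$. It differs from $2\rho(ao)$ by at most $|\Phi_0^+|$, and $L(as)=L(a)-1$ whenever $s\in S$ and $as\prec a$. A counterexample $(a,b)$ satisfies $\rho(ao)\leq\rho(bo)$. So, if there is one, we can choose it with $L(b)-L(a)$ minimal.

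Suppose $bs\prec b$, and let $a'$ be the smaller of $a$ and $as$ in the generic order. By Lemma \ref{le:basic}(b), $\varpi_ka'\leq\varpi_kbs$ for all $k$, whereas $a'\preceq bs$ would imply $a\preceq b$. Thus $(a',bs)$ is a counterexample. Minimality forces $a'=as$, and $(as,bs)$ is again minimal.

Follow a generic ray from the alcove of $b$ in a strictly antidominant direction. It passes through the alcoves of $b\succ br_1\succ br_1r_2\succ\cdots$, where $r_i\in S$. By the above, $a\succ ar_1\succ ar_1r_2\succ\cdots$ as well. The ray crosses hyperplanes orthogonal to every root, and $ab^{-1}$ maps the first sequence to the second. Hence the linear part of $ab^{-1}$ preserves $\Phi_0^+$ and is trivial. So $b=\tau a$ for the translation $\tau$ by some vector $\lambda$. The hypothesis gives $\varpi_k(\lambda)\geq0$ for all $k$. Now Lemma \ref{le:basic}(c) yields $a\preceq b$, a contradiction.
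\end{proof}

Let $x\in X_k$. By Lemma \ref{le:basic}(b) and the subword property, the set $\{xv\mid v\leq w\}$ has a largest element $x\up w$ and a smallest element $x\dn w$. They are computed by applying the maps of that lemma along a reduced word for $w$. For $x,y\in X_k$,
\begin{equation}\label{eq:adjoint}
y\leq x\up w\iff y\dn w^{-1}\leq x.
\end{equation}
Indeed, this follows from Lemma \ref{le:basic}(b) when $w\in S$, and then by induction in general.

We now return to the Bruhat order. The following is a variant of a criterion of Schremmer \cite[Theorem 1.1]{schremmer}. The element $g$ in the proof plays the part of his length positive elements.

\begin{lemma}\label{le:separate}
If $u\not\leq w$, then $xu\not\leq x\up w$ for some $k$ and some $x\in X_k$.
\end{lemma}
\begin{proof}
Choose $g\in W_0$ such that $g(uo-o)$ is weakly dominant. By Lemma \ref{le:basic}(b), the set $\{gv\mid v\leq w\}$ has a largest element $gv$ in the generic order. With $x_k=\varpi_kg$, we then have $x_k\up w=x_kv$. Assume $x_ku\leq x_kv$ for all $k$. By Lemmas \ref{le:deodhar} and \ref{le:basic}(a), $\tau gu\leq\tau gv$ for a sufficiently dominant translation $\tau$.

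Every positive root is weakly increasing along the broken line from $o$ through $\tau go$ to $\tau guo$. This line therefore crosses no hyperplane twice, so the product $(\tau g)u$ is reduced. If $s$ is a left descent of $\tau g$, then (B1) gives
\[
s\tau gu=\min(\tau gu,s\tau gu)\leq\min(\tau gv,s\tau gv)\leq s\tau gv.
\]
Removing all letters of $\tau g$ in this way, we arrive at $u\leq v\leq w$.
\end{proof}

Call $J_k\subseteq X_k$ {\em dense} if it is closed under adding integers and, whenever $y\not\leq z$ in $X_k$, there is $y'\in J_k$ with $y'\leq y$ and $y'\not\leq z$. Clearly, $X_k$ itself is dense.

\begin{theorem}\label{th:affine}
If every $X_k$ has a dense subset $J_k$ with at most $d$ classes modulo $\Z$, then $\dim W\leq nd^2$. In particular, $\dim W\leq n|W_0|^2<\infty$.
\end{theorem}
\begin{proof}
For $x,y\in X_k$, define
\[
D_{x,y}(w)=\max\{m\in\Z\mid y+m\leq x\up w\}.
\]
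The set on the right is nonempty by Lemma \ref{le:basic}(d), and evaluation at $o$ bounds it from above. The function $D_{x,y}:W\to\Z$ preserves order. Adding integers to $x$ and $y$ changes it only by a constant.

Negation is an order reversing bijection from some $X_{k'}$ to $X_k$; put $M_k=-J_{k'}$. Up to constants, there are at most $nd^2$ functions $D_{x,y}$ with $x\in M_k$, $y\in J_k$ and $1\leq k\leq n$. It suffices to show that, for $u\not\leq w$, one of them is larger at $u$ than at $w$.

By Lemma \ref{le:separate} and density, there are $k$, $x_0\in X_k$ and $y\in J_k$ with $y\leq x_0\up u$ and $y\not\leq x_0\up w$. By \eqref{eq:adjoint}, $y\dn u^{-1}\leq x_0$ and $y\dn w^{-1}\not\leq x_0$. Density of $J_{k'}$ provides $x\in M_k$ with $x\geq x_0$ and $y\dn w^{-1}\not\leq x$. Using \eqref{eq:adjoint} again, we get $y\leq x\up u$ and $y\not\leq x\up w$. By Lemma \ref{le:basic}(d), this means $D_{x,y}(u)\geq0>D_{x,y}(w)$.
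\end{proof}

\section{Non-affine groups}\label{se:nonaffine}
In this section, $W$ is irreducible, infinite and not affine. The remaining half of Theorem \ref{th:main} is the following.

\begin{theorem}\label{th:boolean}
For every $m\geq 1$, some Bruhat interval in $W$ is a Boolean lattice of rank $m$.
\end{theorem}

Fix a Coxeter element $c=s_1\cdots s_r$. We shall find $m$ places in a power of $c$ at which letters can be inserted independently. Independence comes from the first lemma. It is a uniform counterpart of the argument in \cite[Section 4, Case VI]{hultman}, with a repeated small root taking the place of a repeated state.

\begin{lemma}\label{le:glue}
Let $z=c^\sigma$, where $\sigma$ is the number of small roots. If the products $xz$ and $zy$ are reduced, then so is $xzy$.
\end{lemma}
\begin{proof}
Concatenate a reduced word for $x$, the word $(s_1\cdots s_r)^\sigma$ and a reduced word for $y$. Suppose the result is not reduced, and let $sgs'$, with $s,s'\in S$, be a shortest factor which is not reduced. By hypothesis and Theorem \ref{th:speyer}, the word $g$ contains the whole middle block. Since $\alpha_s\in N(gs')\setminus N(g)$, we have $\alpha_s=g\alpha_{s'}$.

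Cut the word $g$ anywhere, as $g=g_1g_2$, and put $\beta=g_1^{-1}\alpha_s=g_2\alpha_{s'}$. Then
\[
N(g_1^{-1}s)=N(g_1^{-1})\cup\{\beta\},\qquad N(g_2s')=N(g_2)\cup\{\beta\}.
\]
As $g$ is reduced, $N(g_1^{-1})$ and $N(g_2)$ are disjoint. The two displayed inversion sets thus have only $\beta$ in common, so $\beta$ is small. Cutting at the ends of the copies of $c$, we obtain small roots $\gamma,c\gamma,\dots,c^\sigma\gamma$. Two of them coincide. Summing over a period gives a nonzero vector $\delta=\sum\delta_s\alpha_s$ with all $\delta_s\geq0$ and $c\delta=\delta$.

Each generator occurs once in $c$ and alters only its own coordinate. Hence every generator fixes $\delta$; that is, $(\delta\mid\alpha_s)=0$ for all $s$. Since the Coxeter diagram is connected, this forces all $\delta_s>0$. For any $v=\sum v_s\alpha_s$, we now have
\[
(v\mid v)=-\sum_{\{s,s'\}}(\alpha_s\mid\alpha_{s'})\,\delta_s\delta_{s'}\Bigl(\frac{v_s}{\delta_s}-\frac{v_{s'}}{\delta_{s'}}\Bigr)^2\geq0,
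\]
the sum being over pairs of distinct generators. So the form is positive semidefinite and degenerate, and $W$ is affine \cite[Section 6.5]{humphreys}. This is a contradiction.
\end{proof}

Next we need a wall which the powers of $c$ never cross. If there were none, Hultman's argument for affine groups would apply to $W$.

\begin{lemma}\label{le:wall}
The set $R=\Phi^+\setminus\bigcup_{k\in\Z}N(c^k)$ is nonempty.
\end{lemma}
\begin{proof}
Call a sequence of distinct positive roots a {\em strand} if each term dominates the preceding one. We claim that $\bigcup_{k\geq0}N(c^k)$ is a disjoint union of finitely many strands. By Theorem \ref{th:speyer}, $N(c^k)$ is the disjoint union of the sets $c^aN(c)$ for $0\leq a<k$. It is therefore enough to treat the roots $\gamma_a=c^a\beta$, $a\geq0$, for a fixed $\beta\in N(c)$.

Any two of them lie in a common inversion set, so their product exceeds $-1$. Suppose that $(\gamma_a\mid\gamma_b)<1$ whenever $a\neq b$. By Theorem \ref{th:BH}, the products then take finitely many values. Choose finitely many $\gamma_a$ that span all the others. Some two distinct roots $\gamma_a,\gamma_b$ have the same products with each chosen root, whence $(\gamma_a\mid\gamma_b)=(\gamma_a\mid\gamma_a)=1$, a contradiction.

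So there is $d>0$ with $(\gamma_a\mid\gamma_{a+d})\geq1$ for some $a$, and hence for all $a$. One of these two roots dominates the other. Since $N(c^{a+1})$ contains $\gamma_a$ but not $\gamma_{a+d}$, it is $\gamma_{a+d}$ that dominates $\gamma_a$. The residue classes modulo $d$ are thus strands, which proves the claim. It holds equally for $c^{-1}$.

If $R$ is empty, then $\Phi^+$ is a disjoint union of finitely many strands. An inversion set meets each strand in a finite initial segment. The sizes of these segments embed the weak order in a finite power of $\N$, where all antichains are finite by Dickson's lemma. But the weak order on $W$ has an infinite antichain \cite[Theorem 1.1]{hultman}.
\end{proof}

One can also finish by noting that the embedding would give $W$ polynomial growth, contrary to \cite{harpe}. This avoids the computer calculation in \cite{hultman}.

The choice of reflection below is suggested by Dyer's description of Bruhat covers as extreme rays; see \cite[Proposition 2.1]{BG}.

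\begin{lemma}\label{le:cover}
There are a reflection $t$ and $M\in\N$ such that $c^atc^b$ covers $c^{a+b}$ for all $a,b\geq M$.
\end{lemma}
\begin{proof}
Every positive root lies in some inversion set. Take a shortest element whose inversion set meets $R$, and write it as $gs$ with $s\in S$ and $g<gs$. Then $N(g)\cap R=\emptyset$ and $\beta=g\alpha_s\in R$. Let $t=t_\beta=gsg^{-1}$, and choose $M$ with $N(g)\subseteq N(c^{-M})\cup N(c^M)$.

For $a,b\geq M$, the sets $N(c^{-a})$ and $N(c^b)$ are disjoint by Theorem \ref{th:speyer}, and their union contains $N(g)$. Therefore
\[
\ell(c^ag)+\ell(g^{-1}c^b)=|N(c^{-a})\mathbin{\triangle}N(g)|+|N(g)\mathbin{\triangle}N(c^b)|=\ell(c^{a+b}),
\]
so that $\ell(c^atc^b)\leq\ell(c^{a+b})+1$. On the other hand, $\beta\in R$ implies that $c^a\beta$ is a positive root outside $N(c^{a+b})$. Thus $c^atc^b=t_{c^a\beta}c^{a+b}>c^{a+b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boolean}]
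Put $q_0=c^{2M}$ and $q_1=c^Mtc^M$. By Theorem \ref{th:speyer} and Lemma \ref{le:cover}, the products $zq_0z$ and $zq_1z$ are reduced. For $A\subseteq\{1,\dots,m\}$ with indicator vector $(\epsilon_1,\dots,\epsilon_m)$, let
\[
\varphi(A)=zq_{\epsilon_1}zq_{\epsilon_2}z\cdots zq_{\epsilon_m}z.
\]
This product is reduced, by Lemma \ref{le:glue} and induction on $m$. A reduced word for $q_0$ arises from one for $q_1$ by deleting a letter, so $\varphi$ sends covers to covers. Deleting letters in different positions of a reduced word yields different elements, so $\varphi$ is injective on intervals of length two. Lemma \ref{le:interval} finishes the proof.
\end{proof}

\section{Classical affine groups}\label{se:classical}
We resume the notation of Section \ref{se:affine}. Let $W_{(i)}$ be the finite subgroup generated by $S\setminus\{s_i\}$, and let $w_{(i)}$ be its longest element. Each orbit $yW_{(i)}$ in $X_k$ has a least element, namely $y\dn w_{(i)}$, and this depends monotonically on $y$. We call these least elements {\em $i$-minimal}.

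\begin{lemma}\label{le:minimal}
The elements of $X_k$ which are $i$-minimal for some $i$ form a dense set.
\end{lemma}
\begin{proof}
Let $y\not\leq z$, and suppose that $ys<y$ and $ys'<y$ for distinct $s,s'\in S$. We claim that $ys\not\leq z$ or $ys'\not\leq z$. If not, write $y=\varpi_ka$ and $z=\varpi_kb$. Multiplying $a$ on the left by a translation, we can subtract a large integer from every $\varpi_la$ with $l\neq k$ and leave $y$ unchanged. Lemmas \ref{le:basic}(d) and \ref{le:deodhar} then give $as,as'\preceq b$. Also, $as,as'\prec a$. By Lemma \ref{le:basic}(a) and (B3), $a\preceq b$, contradicting $y\not\leq z$.

So we may keep lowering $y$, retaining $y\not\leq z$, as long as two generators lower it. This stops, because $y(o)$ decreases within finitely many cosets of $\Z$, and $y\leq z$ once $y(o)$ is small enough. At the end there is an $i$ with $ys\geq y$ for all $s\neq s_i$, which means that $y\dn w_{(i)}=y$.
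\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classical}]
The upper bound in type $\wt A$ is \cite[Theorem 1.1]{RW}, quoted in \eqref{eq:RW}. Case I gives the matching lower bound. Case II transfers it to the other types, whose upper bound is proved in Case III.

\medskip
\noindent{\bf Case I.} {\em The lower bound in type $\wt A_{n-1}$.}

Regard $W$ as the group of bijections $w:\Z\to\Z$ with $w(a+n)=w(a)+n$ and $\sum_{a=1}^n(w(a)-a)=0$. Put $w[i,j]=|\{a\leq i\mid w(a)\geq j\}|$. By \cite[Theorem 8.3.7]{BB}, $u\leq w$ if and only if $u[i,j]\leq w[i,j]$ for all $i,j\in\Z$.

We restate this in terms of dominance of vectors; compare \cite{stembridge} and \cite[Section 3]{schremmer}. Define an integer vector $\lambda=\lambda^w(i,j)$, indexed by $a\in\Z/n\Z$, by
\[
\lambda_a=\Bigl\lceil\frac{w(a)+j}{n}\Bigr\rceil-\Bigl\lceil\frac{a-i}{n}\Bigr\rceil.
\]
Passing from $i$ to $i+1$ adds $1$ to the entry with $a\equiv i+1$. Passing from $j$ to $j+1$ adds $1$ to the entry with $w(a)\equiv-j$. The entries sum to $i+j$, and counting in each residue class shows that
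\[
w[i,mn-j+1]=\sum_a\max(\lambda_a-m,0)\qquad(m\in\Z).
\]
Let $F_k$ be the sum of the $k$ largest entries of $\lambda$. The last sum equals $\max_k(F_k-km)$, and conversely $F_k=\min_m\bigl(km+\sum_a\max(\lambda_a-m,0)\bigr)$. Setting $H_k^w(i,j)=2F_k-i-j$, we conclude that
\[
u\leq w\iff H_k^u\leq H_k^w\text{ on }\Z^2\text{ for all }0<k<n.
\]
The function $H_k^w$ changes by $\pm1$ when a variable increases by $1$, and by $2k-n$ when a variable increases by $n$.

A {\em $k$-path} is a function $\phi:\Z\to\Z$ with $\phi(0)=0$, steps $\pm1$ and $\phi(x+n)=\phi(x)+2k-n$. It has $k$ ascents per period. Let $\pi_k$ be the $k$-path whose first $k$ steps ascend. For $0\leq x\leq n$,
\begin{equation}\label{eq:path}
\pi_k(x)=\min(x,2k-x),\qquad \pi_k(-x)=\min(x,2(n-k)-x).
\end{equation}
Every $k$-path satisfies $\phi(x+y)-\phi(y)\leq\pi_k(x)$. This is clear for $0\leq x\leq n$, and extends by periodicity. In particular, $\pi_k$ is subadditive. Note also that $x\mapsto-\pi_k(-x)$ is a $k$-path.

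Let $\Omega$ consist of the triples $(i,j,k)$ with
\[
0<k<n,\qquad 0\leq i<n,\qquad i+j\text{ even},\qquad 0\leq i+j<2\min(k,n-k).
\]
Then $|\Omega|=n\sum_k\min(k,n-k)=n\lfloor n^2/4\rfloor$. We construct a standard example indexed by $\Omega$. Put $T_l=2Cl(n-l)$, where the integer $C$ is large in terms of $n$.

Suppose we are given $(i,j,k)\in\Omega$, two $k$-paths $\phi,\psi$ and even integers $c_1,\dots,c_{n-1}$ with $|c_l-T_l|\leq10n$. We claim that some $w\in W$ satisfies $H_l^w(i,j)=c_l$ for all $l$ and
\begin{equation}\label{eq:realise}
H_k^w(x,y)=c_k+\phi(x-i)+\psi(y-j)\qquad(x,y\in\Z).
\end{equation}
Let $A$ be the set of residues $x+1$ for which $\phi(x+1-i)>\phi(x-i)$, and $B$ the set of residues $-y$ for which $\psi(y+1-j)>\psi(y-j)$. Both have size $k$, so some $w$ maps $A$ to $B$ modulo $n$. By adding multiples of $n$ with sum zero to $w(1),\dots,w(n)$, we can make $\lambda^w(i,j)$ any integer vector with sum $i+j$. List the residues with those in $A$ first, and take the vector whose $l$th partial sum is $(c_l+i+j)/2$ for $0<l<n$. For large $C$, each entry exceeds the next by more than $2$. Hence $H_l^w(i,j)=c_l$. Moreover, the $k$ largest entries of $\lambda^w(x,y)$ are those indexed by $A$ as long as $0\leq x-i,y-j\leq n$. This gives \eqref{eq:realise} in that range, and periodicity gives it everywhere.

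For $p=(i,j,k)\in\Omega$, the claim supplies $a_p,b_p\in W$ with
\begin{align*}
H_k^{a_p}(x,y)&=T_k-\pi_k(i-x)-\pi_k(j-y), & H_l^{a_p}(i,j)&=T_l-10n,\\
H_k^{b_p}(x,y)&=T_k-2+\pi_k(x-i)+\pi_k(y-j), & H_l^{b_p}(i,j)&=T_l+10n,
\end{align*}
where $l\neq k$. Evaluating $H_k$ at $(i,j)$ shows that $a_p\not\leq b_p$.

Now let $q=(i',j',k')\neq p$, and put $\Delta_l=H_l^{b_q}-H_l^{a_p}$. We must show that $\Delta_l\geq0$ for all $l$. Suppose first that $l\neq k$ or $l\neq k'$. Since $|i-i'|+|j-j'|\leq3n$, we have $\Delta_l(i,j)\geq7n-2$. The function $\Delta_l$ has period $n$ in each variable and steps of size at most $2$, so $\Delta_l\geq3n-2>0$ everywhere.

If instead $l=k=k'$, subadditivity gives
\[
\Delta_k\geq\pi_k(i-i')+\pi_k(j-j')-2.
\]
Write $(i-i')+(j-j')=2d$, so that $|d|<\min(k,n-k)$. If $d\neq0$, the right hand side is at least $\pi_k(2d)-2$, which is nonnegative by \eqref{eq:path}. If $d=0$, then $x=|i-i'|$ satisfies $0<x<n$, and \eqref{eq:path} yields
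\[
\pi_k(x)+\pi_k(-x)=2\min(x,n-x,k,n-k)\geq2.
\]
Thus $a_p\leq b_q$, and $\dim W\geq|\Omega|$.

\medskip
\noindent{\bf Case II.} {\em The lower bound in types $\wt B_n$, $\wt C_n$ and $\wt D_n$.}

Take $E=\R^n$, with positive roots $e_a\pm e_b$ for $a<b$, together with the $e_a$ in type $B$ or the $2e_a$ in type $C$. Let $\Psi$ be the set of positive roots not of the form $e_a-e_b$. The reflections in the hyperplanes $H_{e_a-e_b,m}$ generate a group $W'$ of type $\wt A_{n-1}$. Give it the Coxeter generators determined by its alcove containing $o$, and call its length function $\ell'$. The Bruhat order is directed, so the standard example of Case I lies in an interval $I$ of $W'$.

Let $\tau$ be the translation by a large even multiple of $(1,\dots,1)$; it commutes with $W'$. Counting hyperplanes, we find for $u\in I$ that
\[
\ell(\tau u)=\ell'(u)+\sum_{\alpha\in\Psi}\lfloor\alpha(u\tau o)\rfloor.
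\]
The last sum does not depend on $u$, because coordinate permutations preserve $\Psi$ and $\sum_{\alpha\in\Psi}\alpha$ vanishes on each $e_a-e_b$. Since reflections of $W'$ are reflections of $W$, the injective map $u\mapsto\tau u$ sends covers in $I$ to covers in $W$. By Lemma \ref{le:interval}, $I$ is isomorphic to an interval of $W$.

\medskip
\noindent{\bf Case III.} {\em The upper bound in types $\wt B_n$, $\wt C_n$ and $\wt D_n$.}

We shall thin out the dense set of Lemma \ref{le:minimal} until, for each $i$ and $k$, at most four classes of $i$-minimal elements remain modulo $\Z$. Theorem \ref{th:affine} then applies with $d=4(n+1)$.

Use the coordinates of Case II and the usual numbering, in which $s_i$ exchanges coordinates $i$ and $i+1$ for $0<i<n$. The classes in question correspond to the orbits on $W_0\varpi_k$ of the linear part $G_i$ of $W_{(i)}$. If $G_i=W_0$, there is one orbit. Otherwise, $G_i$ consists of signed permutations preserving the blocks $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$, and it contains all permutations and all even sign changes of either block. The nonzero entries of $\mu\in W_0\varpi_k$ have a common absolute value. So the orbit of $\mu$ is determined by the number $h$ of nonzero entries in the first block, together with the parity of the number of negative entries in each nonempty block without zeros.

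If $\mu$ has no zeros, $h$ has one value and there are at most four orbits. If it has a zero, there are at most two orbits for each $h$, and $h$ takes at most two values unless $2\leq i,k\leq n-2$. We may therefore assume these inequalities. Then $W_0\varpi_k$ consists of all vectors in $\{0,\pm1\}^n$ with $k$ nonzero entries, and $h$ ranges from $h_-=\max(0,k-n+i)$ to $h_+=\min(i,k)>h_-$.

For $x=\mu+m\in X_k$, set
\[
P(x)=m+|\{a\leq i\mid\mu_a=1\}|,\qquad Q(x)=m-|\{a\leq i\mid\mu_a=-1\}|.
\]
Thus $P-Q=h$ and $P+Q=2x(v)$, where $v=(e_1+\dots+e_i)/2$ is the vertex of the fundamental alcove fixed by $W_{(i)}$. In this way each $W_{(i)}$-orbit in $X_k$ is labelled by a lattice point of the strip $h_-\leq P-Q\leq h_+$. An interior point labels one orbit, and a boundary point labels one or two.

In a generating relation $x<xt$, the value at $v$ weakly increases and $h$ changes by at most one. Hence the integer functions $P$ and $Q$ preserve order.

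Next, suppose that the labels of two orbits differ by a unit vector. The orbit with larger $h$ contains an element $x=\mu+m$ with $\mu_{i+1}=0$ and with $\mu_i=\pm1$, the sign being at our disposal. Choose it so that $xs_i$ has the label of the other orbit. If two orbits carry that label, they are distinguished by the parity in the second block. Changing the sign of $\mu_n$ then switches between them, while $x$ stays in its orbit. So $s_i$ maps an element of the one given orbit into the other. It follows that their least elements are comparable, in the direction of the labels.

Any two comparable lattice points of the strip are joined by a monotone path of unit steps inside it. Consequently, if one of two $i$-minimal elements has an interior label, they compare exactly as their labels do.

Let $y$ be $i$-minimal with interior label $(P,Q)$. Choose $i$-minimal elements $y'$ and $y''$ with labels $(P,P-h_+)$ and $(Q+h_-,Q)$. Both lie below $y$. If $z\in X_k$ lies above both, then $P(z)\geq P$ and $Q(z)\geq Q$, whence $y\leq z\dn w_{(i)}\leq z$. In other words, $y\not\leq z$ implies $y'\not\leq z$ or $y''\not\leq z$. We may thus keep only the $i$-minimal elements with boundary labels without losing density, and these form at most four classes.
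\end{proof}

\end{document}
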